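# Symmetry Width: Multiterm Simplification of Graded Tensor Expressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm that finds every linear relation among graded tensor monomials which follows from their index symmetries, including multiterm symmetries such as the Bianchi identity. For tensors of bounded rank, its cost is polynomial in the input length and in $2^\beta$, where $\beta$ measures how well the automorphism group of the contraction graph decomposes. For $n$ factors, we prove that $\beta=O(w+\log n)$ at treewidth $w$, and that $\beta=O(\log n)$ for planar contractions of rank at most five. Simplification therefore takes polynomial time for planar Riemann polynomials, and for arbitrary symmetries at logarithmic treewidth. Randomness is needed only when a term has many bosonic components with the same graph. For unrestricted Riemann polynomials, we lower the exponential cost of identity testing from $9^n$ to $1.82^n$.

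## 1 Introduction

To shorten a tensor expression, a computer algebra system must recognise which of its terms are linearly dependent. Monoterm symmetries send one monomial to another, up to a sign, and are handled well in practice by the Butler–Portugal algorithm [2] or by graph isomorphism [1, 3]. Multiterm symmetries relate several monomials at once and are much more expensive.

The recent package Alakazam of Woods [1] illustrates the difference. Its routine `hard_simplify` compares graded monomials quickly through their graphs, but falls back on Young projection for multiterm identities. A product of $n$ Riemann tensors then expands into $16^n$ signed terms, and the default budget is already exceeded at $n=3$. Its integration by parts beyond quadratic order is also subject to a budget.

Several other approaches exist. Invar [4] stores precomputed relations, Cadabra's `meld` [5] performs Young projection internally, and SimTeEx [6] solves linear systems among graphs. For Riemann polynomials, the best worst-case bound we know of is the $O(n9^n)$ normal form algorithm of Li, Li and Li [7]. Closest to our approach is that of Kryukov and Shpiz [8], who obtain a canonical form by averaging over the symmetries of the contraction graph. That average can contain exponentially many terms.

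We compute only the inner products of such averages. Each is a signed, weighted count of graph isomorphisms, which we evaluate by decomposing the automorphism group. This gives a complete simplifier whose exponential cost depends on a width parameter rather than on the number of factors.

Some of the ingredients come from other fields. Our tables are a permutation group analogue of the state spaces of group codes [9, 10]. The search for a decomposition follows the splitting scheme of Oum and Seymour [11]. Their algorithm, like the recent exact one [12], concerns integer-valued functions, so we need an additional argument. Our treewidth bound borrows the use of extremal minimum cuts from [13]. Klavík, Knop and Zeman [14] solve list-restricted isomorphism on planar and bounded-treewidth graphs. Their lists constrain only the image of each vertex, whereas our weights depend on how its edges are permuted and can cancel.

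Our method has limitations. It does not apply identities that change the contraction graph, such as Schouten or Fierz identities or commutators of covariant derivatives. The degrees of our polynomial bounds grow with the rank. We have not implemented the algorithm, and all comparisons below concern asymptotic cost.

In Section 2 we introduce the basic objects. In Section 3 we state the operations and their guarantees, and in Section 4 we give examples. Section 5 contains the algorithms and proofs. In Section 6 we compare costs and show that two of our bounds are sharp. We conclude in Section 7.

## 2 Fundamentals

Throughout, tensors have rank at most a fixed $r\ge2$, on which constants in $O(\cdot)$ may depend. The input has length $N$, a monomial has at most $n$ factors, and logarithms are to base 2.

### 2.1 Tensors and Monomials

A *symbol* $T$ has a grading (even or odd), an ordered list of typed slots, and a list of identities. The type of a slot records its index set. If that set has a metric, we lower its indices and regard a contraction as an ordered pair of slots joined through the metric. Otherwise, upper and lower slots have different types, and contractions run from upper to lower.

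Let $S_T$ be the group of type-preserving slot permutations, where $\sigma$ moves the index in slot $i$ to slot $\sigma(i)$. An *identity* is an element of $\mathbb Q[S_T]$ declared to annihilate $T$ for every arrangement of indices. For example, a Young tableau with normalised projector $Y$ gives the identity $1-Y$. A differentiated field counts as a symbol of its own.

A *monomial* is a product of symbols in which every slot is contracted or carries a distinct free index. A *relation* is a linear combination of monomials that vanishes by the following rules.

- **(R1)** Dummy indices may be renamed. Reversing a contraction gives $+1$ for a symmetric metric and $-1$ for an antisymmetric one.
- **(R2)** Exchanging adjacent factors gives $-1$ if both are odd, and $+1$ otherwise.
- **(R3)** An identity applied to one factor gives zero.

These rules are rational, so a basis of relations over $\mathbb Q$ also serves for complex or symbolic coefficients.

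### 2.2 Contraction Graphs

The graph $\Gamma_m$ of a monomial $m$ has a vertex $v$ for each factor $T_v$, a half-edge for each slot, and an edge for each contraction. Loops and multiple edges are allowed. Vertices are labelled by their symbols, and slots by their types and free indices. The order of the slots is forgotten. Planarity and treewidth refer to the underlying simple graph.

An isomorphism $\varphi:\Gamma_m\to\Gamma_{m'}$ is a bijection on vertices and slots that preserves labels, incidence and contractions. It sends slot $i$ of $v$ to slot $\varphi_v(i)$ of $\varphi(v)$, which defines $\varphi_v\in S_{T_v}$. Its sign $\varepsilon(\varphi)$ is the sign of the permutation of the odd factors, times $-1$ for each antisymmetric contraction that it reverses. This sign is multiplicative under composition.

### 2.3 Symmetry Kernels

Give $\mathbb Q[S_T]$ the inner product $(\cdot,\cdot)$ in which permutations are orthonormal. Let $I_T$ be the right ideal generated by the identities of $T$. The *kernel* of $T$,
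$$p_T=\sum_{\sigma}p_T(\sigma)\,\sigma,$$
is the orthogonal projection of $1$ onto $I_T^\perp$. It is computed once per symbol, by linear algebra in dimension at most $r!$.

### 2.4 Symmetry Width

Let $\Gamma$ be a connected contraction graph with vertex set $V$ and automorphism group $G$. For $A\subseteq V$, write $\bar A=V\setminus A$, and let $G^A$ be the subgroup fixing every slot outside $A$. The groups $G^A$ and $G^{\bar A}$ have disjoint supports, so their product is direct. Define
$$\lambda(A)=\log\,[\,G:G^AG^{\bar A}\,].$$

A *decomposition* is a binary tree obtained by splitting $V$ recursively into two nonempty parts until only single vertices remain. Its width is the largest value of $\lambda$ on a node. The *symmetry width* $\beta(\Gamma)$ is the least width of a decomposition. In particular, $\beta\le\log|G|$.

## 3 Tensor Operations

We state the results here and defer their proofs to Section 5.

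### 3.1 Inner Product

For monomials $m,m'$, put
$$\langle m,m'\rangle=\sum_{\varphi:\Gamma_m\to\Gamma_{m'}}\varepsilon(\varphi)\prod_v p_{T_v}(\varphi_v),\tag{1}$$
where the sum is over isomorphisms.

**Lemma 1.** *The bilinear extension of (1) is symmetric and positive semidefinite, and its null space is exactly the space of relations.*

The relations among a list of monomials are thus the null vectors of their Gram matrix. This lemma is a graded, Gram-matrix form of the averaging in [8]. The new work lies in evaluating (1).

### 3.2 Simplification

Given a list of monomials, let $\beta$ be the largest symmetry width of any of their connected components. Let $\kappa$ be the largest number of even components, within one monomial, whose graphs are isomorphic. For connected monomials, $\kappa\le1$.

**Theorem 2.** *A basis of all relations among the monomials can be computed*

1. *deterministically in time $(2^{O(\beta)}+2^\kappa)N^{O(1)}$;*
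2. *in time $2^{O(\beta)}N^{O(1)}$ with error probability at most $2^{-N}$.*

*Neither $\beta$ nor a decomposition needs to be supplied.*

We can therefore rewrite any expression in terms of a linearly independent subset of its own summands, which is the task addressed by `meld`. The result is zero exactly when the expression is a relation.

**Theorem 3.** *Let $\Gamma$ be a connected contraction graph with $n\ge2$ vertices.*

1. *If $\Gamma$ has treewidth $w$, then $\beta(\Gamma)=O(w+\log n)$.*
2. *If $\Gamma$ is planar and $r\le5$, then $\beta(\Gamma)=O(\log n)$.*

Simplification thus costs $2^{O(w)}N^{O(1)}$. It is polynomial for planar contractions of $R_{abcd}$ and $\nabla_eR_{abcd}$, although these can have treewidth of order $\sqrt n$. For rank four, we also have a bound that assumes nothing about the graphs.

**Theorem 4.** *If $r\le4$, a basis of all relations can be computed deterministically in time $6^{n/3}N^{O(1)}\le1.82^nN^{O(1)}$.*

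### 3.3 Integration by Parts

Suppose each symbol is either constant or of the form $\partial_{a_1}\cdots\partial_{a_k}T$, with $k\ge0$ and $T$ a field. The derivatives are even. The identities of such a symbol are those of $T$, together with symmetry in the $a_i$. A *total derivative* is a linear combination of Leibniz expansions of terms $\partial_aJ$, where $a$ is free or contracted with $J$.

**Corollary 5.** *Theorem 2 also holds for relations modulo total derivatives, at any degree in the fields, with $\beta$ replaced by the largest treewidth of an input monomial.*

## 4 Extended Examples

### 4.1 Grading

For an odd symbol $\psi$ of rank one, the graph of $m=\psi_a\psi^a$ has two automorphisms. The nontrivial one exchanges the factors and reverses the contraction. Hence $\langle m,m\rangle=1-1=0$ for a symmetric metric, while $\langle m,m\rangle=2$ for an antisymmetric spinor metric.

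### 4.2 The Riemann Tensor

Let $D\subset S_4$ be the eight permutations preserving the pairing $\{12|34\}$, and let $\gamma=(234)$. The space $I_R^\perp$ consists of the functions $f$ on $S_4$ with
$$f(d\sigma)=\operatorname{sgn}(d)f(\sigma)\quad(d\in D),\qquad f(\sigma)+f(\gamma\sigma)+f(\gamma^2\sigma)=0.$$
The kernel is
$$p_R(\sigma)=\frac{\operatorname{sgn}\sigma}{12}\times\begin{cases}1&\sigma\in D,\\-\tfrac12&\sigma\notin D.\end{cases}$$
Indeed, this function lies in $I_R^\perp$, and $(p_R,f)=\frac23\big(f(1)-\frac12f(\gamma)-\frac12f(\gamma^2)\big)=f(1)$ for every $f\in I_R^\perp$.

Take $m_1=R_{abcd}R^{abcd}$, $m_2=R_{abcd}R^{acbd}$ and $\tau=(23)$. Then (1) gives
$$\begin{aligned}
\langle m_1,m_1\rangle&=2\sum_\sigma p_R(\sigma)^2=\tfrac16,\\
\langle m_1,m_2\rangle&=2\sum_\sigma p_R(\sigma)p_R(\tau\sigma)=\tfrac1{12},\\
\langle m_2,m_2\rangle&=2\sum_\sigma p_R(\sigma)p_R(\tau\sigma\tau)=\tfrac1{24}.
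\end{aligned}$$
The null vector of this Gram matrix is the familiar identity $m_1=2m_2$.

### 4.3 A Ring of Riemann Tensors

Arrange $n\ge3$ Riemann tensors in a ring, with consecutive factors sharing two indices in any choice of slots. Then $|G|=2n\cdot2^n$. For an arc $A$ of $j$ vertices, with $0<j<n$, the group $G^A$ consists of the swaps of its $j-1$ internal double edges. Hence
$$2^{\lambda(A)}=\frac{2n\cdot2^n}{2^{j-1}\,2^{n-j-1}}=8n.$$
Removing one vertex at a time gives a decomposition whose tables, defined below, have at most $8n$ entries. At $n=20$ this is 160 entries per table, compared with about $4\times10^7$ automorphisms and $10^{24}$ terms in the Young projection.

## 5 Algorithmic Details

### 5.1 Correctness of the Inner Product

*Proof of Lemma 1.* Right multiplication by a permutation is orthogonal and preserves $I_T$, so it commutes with the projection onto $I_T^\perp$. That projection is therefore left multiplication by $p_T$. It follows that
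$$p_T^2=p_T,\qquad p_T(\sigma^{-1})=p_T(\sigma),\qquad I_T=(1-p_T)\mathbb Q[S_T].$$

The rules preserve the multiset of symbols and the set of free indices, and (1) vanishes when these differ. We may therefore fix both. Reordering factors changes (1) by the sign in (R2), so we may also fix the order of the symbols.

Let $\mathcal M$ be the span of these monomials modulo (R1). Declare the contraction patterns, each with a chosen orientation, to be an orthonormal basis. The groups $S_{T_v}$ act on $\mathcal M$ by signed permutation matrices. So does the group $\Pi$ that permutes identical symbols with the sign in (R2).

Each $p_{T_v}$ acts as an orthogonal projection $p_v$, whose null space $(1-p_v)\mathcal M$ is spanned by the instances of (R3) at $v$. The average $a$ over $\Pi$ is an orthogonal projection, whose null space is spanned by the remaining instances of (R2). The $p_v$ commute with each other, and $p=\prod_vp_v$ commutes with $a$. Hence $ap$ is an orthogonal projection whose null space is the sum of these null spaces, which is the space of relations.

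Finally,
$$|\Pi|\,(ap\,m,m')=\sum_{\pi\in\Pi}\ \sum_{\sigma\in\prod_vS_{T_v}}(\pi\sigma m,m')\prod_vp_{T_v}(\sigma_v).$$
The number $(\pi\sigma m,m')$ equals $\varepsilon(\pi\sigma)$ if $\pi\sigma$ is an isomorphism $\Gamma_m\to\Gamma_{m'}$, and is zero otherwise. This is (1). ∎

### 5.2 Stabilisers

In Sections 5.2–5.4, $\Gamma$ is connected with $n\ge2$ vertices, and we regard $G$ as a permutation group on slots. For $n=1$, the sum (1) has at most $r!$ terms. We use three standard polynomial-time algorithms:

- Isomorphisms, and generators of automorphism groups, of coloured graphs of bounded degree [15]. We apply this with one node for each factor and one for each slot.
- Order, membership and pointwise stabilisers in a permutation group given by generators [16].
- Minimisation of an integer-valued submodular function given by an oracle [17].

Write $G_{(Y)}$ for the pointwise stabiliser of a set $Y$ of slots. A set of vertices or edges stands for its slots, so that $G^A=G_{(\bar A)}$. For $Y\subseteq V$, let $\partial Y$ be the set of edges with exactly one end in $Y$. Put $\ell=\log(n\,r!)$.

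**Lemma 6.**

1. *$\lambda$ is nonnegative and submodular, $\lambda(A)=\lambda(\bar A)$, and $\lambda(\{v\})\le\ell$.*
2. *If $A=A_1\sqcup A_2$, then $[G^A:G^{A_1}G^{A_2}]\le2^{\lambda(A_1)}$.*
3. *$\lambda(Y)\le\log[G:G_{(\partial Y)}]$.*

*Proof.* We have $G^A\cap G^B=G^{A\cap B}$, and the product set $G^AG^B$ lies in $G^{A\cup B}$. Thus
$$|G^A|\,|G^B|\le|G^{A\cap B}|\,|G^{A\cup B}|.$$
Since $\lambda(A)=\log|G|-\log|G^A|-\log|G^{\bar A}|$, this gives submodularity. Taking $B=\bar A_1$ gives part 2. The ordered slots of $v$ have at most $n\,r!$ images, which bounds $\lambda(\{v\})$.

For part 3, we may assume $\partial Y\ne\emptyset$. An element $g\in G_{(\partial Y)}$ permutes the components of $\Gamma-\partial Y$. Each component contains a fixed end of a boundary edge, so $g$ preserves $Y$. Its restrictions to $Y$ and to $\bar Y$, extended by the identity, are automorphisms because the boundary slots are fixed. Hence $g\in G^YG^{\bar Y}$. ∎

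### 5.3 Summing over the Group

**Lemma 7.** *Given a decomposition of $\Gamma_m$ of width $b$, the sum (1) can be computed in time $2^{O(b)}N^{O(1)}$.*

*Proof.* If the graphs are not isomorphic, the sum is zero. Otherwise, find one isomorphism $\psi$ and put $f_v(g)=p_{T_v}((\psi g)_v)$ for $g\in G$. This depends only on the restriction of $g$ to the slots of $v$. For a node $A$, define
$$\Phi_A(g)=\sum_{a\in G^A}\varepsilon(a)\prod_{v\in A}f_v(ga).$$
Then $\langle m,m'\rangle=\varepsilon(\psi)\Phi_V(1)$.

An element $a'\in G^{\bar A}$ commutes with $G^A$ and fixes the slots of $A$. Therefore
$$\Phi_A(gaa')=\varepsilon(a)\Phi_A(g)\qquad(a\in G^A,\ a'\in G^{\bar A}).$$
It is thus enough to store one value for each left coset of $G^AG^{\bar A}$, in a table of $2^{\lambda(A)}$ entries. We list coset representatives by multiplying by generators and discarding repeats with membership tests. A lookup finds the representative in the same way, and recovers $a$ by restriction to $A$.

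At a leaf, the defining sum has at most $r!$ terms. At a node $A=A_1\sqcup A_2$, write each element of $G^A$ uniquely as $ta_1a_2$. Here $a_i\in G^{A_i}$, and $t$ runs over left coset representatives of $G^{A_1}G^{A_2}$ in $G^A$. The factors with $v\in A_1$ do not depend on $a_2$, and vice versa, so
$$\Phi_A(g)=\sum_t\varepsilon(t)\,\Phi_{A_1}(gt)\,\Phi_{A_2}(gt).$$
By Lemma 6(2), this sum has at most $2^b$ terms. Every table entry is a sum of at most $|G|$ products of at most $n$ kernel entries, and so has polynomial bit length. ∎

### 5.4 Finding a Decomposition

A *weighting* is a probability distribution $\mu$ on $V$ with every $\mu(v)\le\frac13$. A set $Z$ is *balanced* if $\frac13\le\mu(Z)\le\frac23$. We call $\Gamma$ *$b$-separable* if every weighting has a balanced set $Z$ with $\lambda(Z)\le b$.

Every $\Gamma$ is $\beta(\Gamma)$-separable. To see this, descend an optimal decomposition through the heavier child until the weight is first at most $\frac23$.

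To search for balanced sets efficiently, we need weightings with small support. The bound on the rank supplies them.

**Lemma 8.** *Let $\emptyset\ne B\subsetneq V$ and $A=\bar B$. In polynomial time we can find weights $x(v)$, $v\in A$, each zero or at least $1/r$, such that*
$$x(A)=\lambda(B),\qquad x(Y)\le\lambda(Y)\quad\text{for all }Y\subseteq A.$$

*Proof.* Order the vertices of $A$ so that each is adjacent to $B$ or to an earlier vertex. List their slots $d_1,d_2,\dots$ vertex by vertex, and put $P_i=\{d_1,\dots,d_{i-1}\}$. Let $h(d\mid P)$ be the logarithm of the size of the $G_{(P)}$-orbit of $d$. It does not increase when $P$ grows.

For $Y\subseteq A$, apply the orbit-stabiliser theorem repeatedly to $\lambda(Y)=\log[G:G_{(Y)}]-\log|G_{(\bar Y)}|$. This gives
$$\lambda(Y)=\sum_{d_i\in Y}\Big(h(d_i\mid P_i\cap Y)-h\big(d_i\mid(P_i\cap Y)\cup\bar Y\big)\Big).\tag{2}$$
Define $x_i=h(d_i\mid P_i)-h(d_i\mid P_i\cup B)\ge0$, and let $x(v)$ be the sum of the $x_i$ over the slots of $v$. Since $P_i\cap Y\subseteq P_i$ and $(P_i\cap Y)\cup\bar Y\supseteq P_i\cup B$, each summand of (2) is at least $x_i$. Equality holds when $Y=A$.

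By our ordering, $G_{(P_i\cup B)}$ fixes the vertex carrying $d_i$, so its orbit on $d_i$ has size at most $r$. Thus $2^{x_i}$ is a fraction with denominator at most $r$. Either $x_i=0$, or $x_i\ge\log(1+1/r)\ge1/r$. ∎

**Lemma 9.** *Given an integer $b\ge\ell$, in time $2^{O(b)}n^{O(1)}$ we can either find a decomposition of width at most $4b+3$, or conclude that $\Gamma$ is not $b$-separable.*

*Proof.* Starting from $V$, we split sets $B$ with $|B|\ge2$ while maintaining $\lambda(B)\le4b+3$. If $\lambda(B)\le3b+3$, we split off any vertex. By Lemma 6(1), this raises $\lambda$ by at most $\ell\le b$.

Otherwise, put $L=\lambda(B)>3b+3$ and take $A,x$ from Lemma 8. Since $x(v)\le\ell<L/3$, the distribution $\mu=x/L$, extended by zero on $B$, is a weighting. Suppose we find a balanced $Z$ with $\lambda(Z)\le b+1$. Then
$$\lambda(B\setminus Z)=\lambda(A\cup Z)\le\lambda(A)+\lambda(Z)-\lambda(A\cap Z)\le L+b+1-\frac L3<L.$$
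Replacing $Z$ by $\bar Z$ gives $\lambda(B\cap Z)<L$. Neither part can equal $B$, so this is a valid split.

It remains to find $Z$. The support $X$ of $\mu$ has at most $r(4b+3)$ vertices. For each balanced $X_1\subseteq X$, we minimise
$$\tilde\lambda(Z)=\lfloor n^2\lambda(Z)\rfloor+|Z|\,(n-|Z|)$$
over the sets $Z$ with $Z\cap X=X_1$. This function is submodular. Indeed, for distinct $u,v\notin Z$, consider
$$\tilde\lambda(Z\cup\{u\})+\tilde\lambda(Z\cup\{v\})-\tilde\lambda(Z)-\tilde\lambda(Z\cup\{u,v\}).$$
The quadratic term contributes $2$, and the rounded term contributes more than $-2$.

Since $n^2\lambda-1<\tilde\lambda\le n^2\lambda+n^2/4$, a minimiser of $\tilde\lambda$ minimises $\lambda$ to within $\frac12$. If $\Gamma$ is $b$-separable, some $X_1$ therefore yields a suitable $Z$. All floors and comparisons reduce to comparing polynomially bounded powers of rational numbers, and so are exact. There are $n-1$ splits in total. ∎

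We try $b=\lceil\ell\rceil,\lceil\ell\rceil+1,\dots$ and succeed no later than $b=\lceil\max(\beta,\ell)\rceil$. With Lemma 7, this evaluates (1) for connected monomials in deterministic time $2^{O(\beta)}N^{O(1)}$.

### 5.5 Products of Components

*Proof of Theorem 2.* Using (R2), write each of the $M$ input monomials as a product of its components, with the even ones first. Compute the inner products of all pairs of components as above.

An isomorphism of monomials consists of a bijection of their components and an isomorphism for each matched pair. Its sign is the product of the signs of these isomorphisms and the sign of the permutation of the odd components. Hence
$$\langle m,m'\rangle=\operatorname{per}(W_0)\det(W_1),\tag{3}$$
where $W_0$ and $W_1$ hold the inner products between the even and between the odd components of $m$ and $m'$. The value is zero if the graphs are not isomorphic. Otherwise, $W_0$ splits into square blocks of size at most $\kappa$. Ryser's inclusion–exclusion formula [18] evaluates each block permanent as a sum over at most $2^\kappa$ sets of columns. Lemma 1 now gives part 1.

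For part 2, let $\mathcal C_0,\mathcal C_1$ be the spans of the even and odd components that occur, modulo relations. Their Gram matrices give bases $u_i$ and $\theta_j$, and express each component as a linear form in these bases. Formula (3) is the usual positive definite inner product on $\operatorname{Sym}(\mathcal C_0)\otimes\Lambda(\mathcal C_1)$. The monomials therefore satisfy exactly the linear relations of their images in this algebra.

Introduce vectors $y_1,y_2,\dots$ of commuting variables, and map
$$\prod_i\xi_i(u)\ \eta_1(\theta)\cdots\eta_q(\theta)\ \longmapsto\ \prod_i\xi_i(u)\ \det\big(\eta_j(y_k)\big)_{j,k\le q}.$$
This map is linear. It is injective, because distinct basis monomials go to polynomials with no term in common. We obtain $M$ polynomials of degree at most $n$, each of which can be evaluated in polynomial time.

Evaluate them at $M$ independent points with coordinates uniform in $\{1,\dots,Mn2^N\}$, and return the relations among the evaluation vectors. If the polynomials span a space of dimension $\rho$, some $\rho\times\rho$ minor of the evaluation matrix is a nonzero polynomial of degree at most $Mn$ in these coordinates. By the Schwartz–Zippel lemma [19], it vanishes with probability at most $2^{-N}$. When it does not vanish, the answer is correct. ∎

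### 5.6 Bounded Treewidth

By Lemma 9, a $b$-separable graph has $\beta=O(b+\log n)$. To prove Theorem 3, we therefore fix a weighting $\mu$ and exhibit a balanced set with small $\lambda$. We use the standard fact that, for any vertex weights, a tree decomposition has a *central bag*, whose removal leaves components of at most half the total weight.

*Proof of Theorem 3(1).* Let $G_0$ be the stabiliser of one slot at a vertex $v_0$, so that $[G:G_0]\le rn$. Fix the remaining slots one at a time, vertex by vertex in a connected order starting from $v_0$. Each step has index at most $r$, so every prime factor of $|G_0|$ is at most $r$.

The exponent of a prime $q$ in $j!$ is at most $j/(q-1)$. Thus a subgroup of $G_0$ acting on $j$ points induces a group of order at most $c^j$, where
$$c=\prod_{q\le r\text{ prime}}q^{1/(q-1)}.$$

Put $k=r(w+1)$ and $K=3kr$. Call $C\subseteq V\setminus\{v_0\}$ a *block* if $|\partial C|\le K$ and its $G_0$-translates are pairwise equal or disjoint. The set $V\setminus\{v_0\}$ is a block of weight at least $\frac23$. Choose a minimal block $C$ of weight at least $\frac23$.

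Let $H\le G_0$ be the setwise stabiliser of $C$, and let $H_0=H_{(\partial C)}$, which is normal in $H$. Then $[G_0:H]\le n$ and $[H:H_0]\le c^K$. If $Y$ is $H_0$-invariant and $|\partial Y|\le K$, then $H_0$ permutes the at most $K$ inner slots of $\partial Y$. Lemma 6(3) gives
$$\lambda(Y)\le\log(rn^2c^{2K})=O(w+\log n).$$
It remains to find such a set $Y$ that is balanced.

*Case 1: $|\partial C|\le3k$.* Let $X$ be the set of vertices of $C$ meeting $\partial C$. It is nonempty, has at most $3k$ elements, and is fixed vertex by vertex by $H_0$. If $\mu(X)\ge\frac13$, a minimal subset of $X$ of weight at least $\frac13$ is balanced and has at most $K$ boundary edges.

Otherwise, $C\setminus X$ has weight greater than $\frac13$. It is $H$-invariant and has at most $r|X|\le K$ boundary edges, so it is a block. By minimality of $C$, its weight is less than $\frac23$, and it is balanced.

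*Case 2: $|\partial C|>3k$.* For a partition $C=A\sqcup A'$, let $e(A)$ be the number of edges between the parts, and let $E_A$ be the set of edges of $\partial C$ meeting $A$. Then $|\partial A|=|E_A|+e(A)$. Call the partition *reducing* if both parts have fewer boundary edges than $C$. Equivalently, $e(A)<\min(|E_A|,|E_{A'}|)$.

A reducing partition exists. Weight each vertex of $C$ by its number of edges in $\partial C$, and take a central bag of size at most $w+1$. Each vertex of this bag, and each component left by its removal, has at most half the total weight. Some union $Z$ of these pieces therefore has between one third and two thirds of it. Since $|\partial Z|\le k$, the set $A=C\cap Z$ gives a reducing partition.

Choose a reducing partition with $e(A)$ least and, subject to this, with $|A|$ least. It has two properties.

(i) *For every $Y\subseteq C$, both $|\partial(Y\cap A)|$ and $|\partial(Y\cap A')|$ are at most $|\partial Y|$.* Suppose $A\subseteq Z\subseteq C$ and $|\partial Z|<|\partial A|$. Since $E_Z\supseteq E_A$, we have $e(Z)<e(A)$, and hence also $|\partial(C\setminus Z)|<|\partial A'|$. This would be a reducing partition with smaller $e$. Thus $|\partial(Y\cup A)|\ge|\partial A|$, and submodularity of edge cuts gives the claim for $A$. The argument for $A'$ is the same.

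(ii) *$A$ is $H_0$-invariant.* For $g\in H_0$, the sets $A$, $gA$, $A\cap gA$ and $A\cup gA$ meet the same edges of $\partial C$. Submodularity gives $e(A\cap gA)+e(A\cup gA)\le2e(A)$. Neither term can be less than $e(A)$, since it would give a better reducing partition. Hence $e(A\cap gA)=e(A)$, and minimality of $|A|$ gives $gA=A$.

Both properties pass to the partitions $hA\sqcup hA'$ with $h\in H$, the second because $H_0$ is normal. Start from $Y=C$ and run through all $h\in H$, each time replacing $Y$ by the heavier of $Y\cap hA$ and $Y\cap hA'$. Every set obtained is $H_0$-invariant and has at most $K$ boundary edges.

The last set is a part of the common refinement of these partitions, whose parts are permuted by $H$. It is therefore a block properly contained in $C$, and has weight less than $\frac23$. Each step keeps at least half the weight, so the first set with weight less than $\frac23$ is balanced. ∎

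### 5.7 Planar Contractions

We use Tutte's decomposition [20], applied to each 2-connected component. It gives a tree decomposition with the following properties for every bag $U$. Each component of $\Gamma-U$ has at most two neighbours in $U$. The *torso* is the simple graph on $U$ joining vertices that are adjacent in $\Gamma$ or neighbour a common component. It is a minor of $\Gamma$, and is 3-connected, is a cycle, or has at most two vertices. Automorphisms permute the at most $n$ bags with 3-connected torsos.

We also use that a 3-connected planar graph with $e$ edges has at most $4e$ automorphisms [21].

*Proof of Theorem 3(2).* Take a central bag $U$ for $\mu$. Call the vertices of $U$ and the components of $\Gamma-U$ *pieces*. If a subgroup $H$ fixes the slots of a set $F$ of edges, then Lemma 6(3) gives
$$\lambda(Y)\le\log[G:H]+|\partial Y\setminus F|\log(rn).\tag{4}$$
A piece has at most $2r$ boundary edges. If its weight is at least $\frac13$, it is balanced, and (4) with $H=G$ finishes the proof. We may therefore assume that all pieces are lighter, so every ordering of them has a balanced prefix.

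We claim that there are $H$ and $F$ as above, with $[G:H]\le12n^2$, and a graph $J$ on $U$ of maximum degree at most two, such that after deleting $F$:

- every non-loop edge inside $U$ joins vertices adjacent in $J$;
- each component of $\Gamma-U$ retains at most one neighbour, or two that are adjacent in $J$.

If the torso is not 3-connected, take $H=G$, $F=\emptyset$, and let $J$ be the torso. Otherwise, let $H$ be the subgroup fixing every vertex of $U$. Its index is at most $n\cdot12n$.

For distinct $u,v\in U$, let $D(v,u)$ be the set of slots of $v$ leading to $u$, or into a component with neighbours $u$ and $v$. For fixed $v$, these sets are disjoint and $H$-invariant. Let $F$ contain the edge at each singleton $D(v,u)$, so that $H$ fixes the slots of $F$. Join $u$ and $v$ in $J$ when both $D(u,v)$ and $D(v,u)$ have at least two slots. The two listed properties follow. Since $r\le5$, no vertex has three neighbours in $J$, which proves the claim.

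List $U$ along the paths and cycles of $J$, one after another. Place each component of $\Gamma-U$ directly after its first retained neighbour, or at the end if it has none. Suppose a prefix $Y$ has reached the vertex $v_i$ of a path or cycle $v_1,\dots,v_t$. Every edge of $\partial Y\setminus F$ then meets $v_i$, $v_{i+1}$ or $v_t$. Thus $|\partial Y\setminus F|\le3r$, and (4) gives $\lambda(Y)=O(\log n)$ for a balanced prefix. ∎

### 5.8 Rank Four

*Proof of Theorem 4.* First let $m$ be connected, and let $Q\le G$ be the subgroup fixing every vertex. A *bundle* is the set of loops at a vertex, or the set of edges between two vertices when there are at least two. The group $Q$ is a direct product of groups of order at most 24, one for each bundle.

Fix $g\in G$. With $f_v$ as in Lemma 7, consider
$$\sum_{q\in Q}\varepsilon(gq)\prod_vf_v(gq).$$
The sign factorises over bundles. Each bundle meets at most two vertices, and each vertex meets at most two bundles. The sum is therefore a contraction of matrices of bounded size along paths and cycles, and takes polynomial time.

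We enumerate the cosets of $Q$ using a stabiliser chain for the action on vertices. To count them, we use the spanning tree argument of [22]. In a breadth-first search, the root has at most $n$ images. Once the images of the vertices already discovered are known, the $j$ children of the next vertex can be mapped in at most $j!$ ways. Away from the root $j\le3$, so $j!\le6^{j/3}$. The values of $j$ sum to $n-1$, and hence $[G:Q]\le24n\,6^{n/3}$.

For disconnected monomials we use (3). A block of $W_0$ whose components have two or more vertices has size at most $n/2$, and $2^{n/2}\le6^{n/3}$. A block of one-vertex components has at most 24 distinct columns. Grouping equal columns then reduces Ryser's sum to polynomially many terms. ∎

### 5.9 Total Derivatives

*Proof of Corollary 5.* We use the classical homotopy formula for the Euler operator [23]. Suppose $m$ has $d\ge1$ non-constant factors. For such a factor $v$, carrying $k$ derivatives, form $m_v$ by removing these derivatives, distributing them over the other factors by the Leibniz rule, and multiplying by $(-1)^k$. Put
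$$\mathcal N(m)=\frac1d\sum_vm_v,$$
and put $\mathcal N(m)=m$ if $d=0$.

This map respects (R1)–(R3), since it treats the factors symmetrically and the derivatives commute. Each $m-m_v$ is a total derivative, by $k$ integrations by parts. In the expansion of $\partial_aJ$, moving derivatives off $v$ turns the term where $\partial_a$ acts on $v$ into minus the image of all the other terms. Thus $\mathcal N$ annihilates total derivatives. An expression is therefore a total derivative modulo relations exactly when its image under $\mathcal N$ is a relation.

The expression $\mathcal N(m)$ has at most $n^{r+1}$ terms, with symbols of rank at most $2r$. Each term is obtained by moving at most $r$ slots. This raises the treewidth by at most $r$, and $\kappa$ by at most $2r+1$. We now apply Theorems 2 and 3(1) to all these terms, and find the relations among the $\mathcal N(m)$ by linear algebra. ∎

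## 6 Comparisons

### 6.1 Cost

The table gives the cost of testing a Riemann polynomial of degree $n$, omitting polynomial factors. We include the folklore method of substituting random components in dimension $O(n)$ and contracting along a tree decomposition.

| Method | General | Treewidth $w$ | Planar |
|---|---|---|---|
| Young projection [1, 5], before merging | $16^n$ | $16^n$ | $16^n$ |
| Stated bound of Li, Li and Li [7] | $9^n$ | $9^n$ | $9^n$ |
| Random components | $n^{O(n)}$ | $n^{O(w)}$ | $n^{O(\sqrt n)}$ |
| This work | $1.82^n$ | $2^{O(w)}$ | polynomial |

The algorithm of [7] also returns a normal form, whereas ours returns the relations among the given terms. Our last two entries are deterministic when $\kappa=O(\log N)$, and randomised otherwise.

### 6.2 Sharpness

We adapt Lubiw's idea [24] of encoding truth values by independent involutions.

**Proposition 10.** *For $r=6$, deciding whether a planar monomial vanishes is coNP-hard. Without the planarity restriction, no deterministic algorithm runs in time $2^{o(w)}N^{O(1)}$ or $2^{o(\beta)}N^{O(1)}$, unless the Exponential Time Hypothesis fails.*

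*Proof.* Take the incidence graph of a 3-CNF formula. Replace each variable by a path with one node per occurrence, following the cyclic order if the graph is planar. The resulting graph, with edge set $E$, has degree at most three and is planar if the original was. At each node $v$, let $\Sigma_v$ be the set of allowed $\pm1$ values on its edges. These are the constant assignments at a variable node, and the satisfying assignments at a clause.

Double every edge and give each node its own even symbol, with a symmetric metric. Let $\tau_e$ exchange the two slots of $e$ at a node. The elements $\pi_s=\prod_e\frac12(1+s_e\tau_e)$ are orthogonal self-adjoint idempotents summing to $1$. Declare $\pi_s$ to be an identity for each $s\notin\Sigma_v$, so that $p_{T_v}=\sum_{s\in\Sigma_v}\pi_s$.

The resulting monomial $m$ has automorphism group $(\mathbb Z/2)^E$. By (1),
$$\langle m,m\rangle=\sum_{(s^v\in\Sigma_v)_v}\ \prod_{e=uv}\frac{1+s^u_es^v_e}{4}=2^{-|E|}\,\#\{\text{satisfying assignments}\}.$$
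Thus $m$ vanishes exactly when the formula is unsatisfiable. The first claim follows because planar 3-SAT is NP-complete [25]. Both $w$ and $\beta$ are at most $|E|$, which is linear in the number of clauses. The Exponential Time Hypothesis excludes algorithms subexponential in that number [26], giving the second claim. ∎

## 7 Conclusion

We have given a complete simplification algorithm for graded tensors of bounded rank with arbitrary linear slot symmetries. Its cost is governed by the symmetry width, which can be logarithmic even when the automorphism group and the Young projection are exponentially large. Under standard complexity assumptions, the exponent cannot be made sublinear in the width for $r\ge6$, and the planar result cannot be extended past rank five.

Several directions remain open. We do not know whether randomness can be avoided efficiently when $\kappa$ is large, nor the best exponential base for general Riemann polynomials. It would also be useful to incorporate dimension-dependent identities. On the practical side, Lemma 7 is exact for any decomposition, so an implementation could choose the tree heuristically without risking a wrong answer.
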